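\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\calT}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\des}{des}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Zeros and symmetry for consecutive coordinate polytopes]{Real zeros and symmetry of the $h^*$-polynomials of consecutive coordinate polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the polytopes in $[0,1]^n$ defined by requiring certain sums of consecutive coordinates to be at most $1$. For every $k$, we show that all but finitely many of the polytopes whose sums have at most $k$ terms have an $h^*$-polynomial with only simple negative zeros. The bound on the number of terms cannot be dropped. For Stanley's polytopes, where every sum of $k$ consecutive coordinates is constrained, we also construct a group action on the associated cyclic orders. It yields a descent-reversing involution, answering a question of Ayyer, Josuat-Verg\`es and Ramassamy, and an interpretation of the $\gamma$-coefficients.
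\end{abstract}

\maketitle

\section{Introduction}

The $h^*$-polynomial of a lattice polytope has nonnegative coefficients, and a central problem of Ehrhart theory is to understand their shape. The strongest of the usual properties is that all the zeros are real. It implies log-concavity and unimodality, and also $\gamma$-nonnegativity when the polynomial is palindromic. It was long conjectured for order polytopes, but it fails for them \cite{Bra,Ste}, even for skew shapes with two rows \cite{Ale}. Unimodality itself can fail for polytopes with the integer decomposition property \cite{Fer}. Positive results concern special families, such as the generalized snake posets of \cite{BJ}.

Ayyer, Josuat-Verg\`es and Ramassamy \cite{AJR} introduced the consecutive coordinate polytopes $B_{I,n}$ and showed that their $h^*$-polynomials count circular extensions of partial cyclic orders by descents. These polytopes were later identified as flow polytopes \cite{GHMY}. The main examples are Stanley's polytopes $\hat B_{k,n}$, in which any $k$ consecutive coordinates sum to at most $1$. One obtains the Eulerian polynomials for $k=1$ and the Narayana polynomials for $n\le 2k$, and both families are real-rooted. For $k=2$ one obtains the zigzag Eulerian polynomials, whose real-rootedness was conjectured by Petersen and Zhuang \cite{PZ} and recently proved by Torres \cite{Tor}. We know of no such result for $k\ge3$ and $n>2k$.

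In this article we prove real-rootedness in all large dimensions, for every $k$ and for every pattern of inequalities with at most $k$ terms. As in \cite{Tor}, the extreme zeros come from a few dominant terms of the Ehrhart series, and the central zeros from two conjugate contributions. The proof in \cite{Tor} uses the explicit spectrum of a transfer matrix. No such formula is available for an arbitrary pattern, and we use instead a decay of correlations together with a bound on the Ehrhart polynomial at complex arguments.

Our threshold on the dimension is not explicit. We therefore do not decide whether $\hat B_{k,n}$ is $h^*$-real-rooted for \emph{every} $n$ when $k\ge3$. Our second result, which explains the symmetry of these polynomials, holds for all $k$ and $n$.

We view a total cyclic order $\pi$ on $\{0,\dots,n\}$ as a placement of these letters on a circle. A tuple of letters is a \emph{chain} if one meets them in that order when turning clockwise from the first one. We write $\des(\pi)$ for the number of descents of the word read clockwise from $0$.

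\subsection*{Organization of the paper}
Section~\ref{sec:main} contains the statements. We prove the decay of correlations in Section~\ref{sec:mixing}, the complex estimates in Section~\ref{sec:complex} and a strict log-concavity estimate in Section~\ref{sec:lc}. They are combined in Section~\ref{sec:zeros} to locate the zeros. Section~\ref{sec:long} gives examples with nonreal zeros, and Section~\ref{sec:hop} constructs the group action.

\section{Main results}\label{sec:main}

\subsection{Real zeros}

Let $I$ be a set of pairs $(i,j)$ with $0\le i<j\le n$. Its \emph{width} is the largest value of $j-i$. Following \cite{AJR}, set
\[
B_{I,n}=\{x\in[0,1]^n \mid x_{i+1}+\dots+x_j\le1\text{ for }(i,j)\in I\},
\]
and let $A_{I,n}$ be the set of total cyclic orders on $\{0,\dots,n\}$ in which $(i,i+1,\dots,j)$ is a chain for each $(i,j)\in I$. When $I=\{(i,i+k)\}_{0\le i\le n-k}$, we write $\hat B_{k,n}$ and $\hat A_{k,n}$.

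For a lattice polytope $P$ of dimension $n$, let $E(P,t)$ be its Ehrhart polynomial and $E^*(P,z)=(1-z)^{n+1}\sum_{t\ge0}E(P,t)z^t$ its $h^*$-polynomial. It is shown in \cite{AJR} that $B_{I,n}$ is a lattice polytope and that
\begin{equation}\label{eq:AJR}
E^*(B_{I,n},z)=\sum_{\pi\in A_{I,n}}z^{\des(\pi)}.
\end{equation}

\begin{thm}\label{thm:real}
For every $k\ge1$ there exists $n_0(k)$ such that, for $n\ge n_0(k)$ and every $I$ of width at most $k$, all the zeros of $E^*(B_{I,n},z)$ are real, negative and simple.
\end{thm}

In particular $E^*(\hat B_{k,n},z)$ is real-rooted for each $k$ and all large $n$. By \eqref{eq:AJR}, under the hypotheses of the theorem, the number of descents of a uniform element of $A_{I,n}$ is distributed as a sum of independent Bernoulli variables.

\begin{rem}
The condition $n\ge n_0(k)$ cannot be removed. Take $n=89$ and
\[
I=\{(0,44),(44,89)\}\cup\{(i+5,i+44)\}_{1\le i\le38}.
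\]
Then $B_{I,n}$ is the chain polytope of the skew shape $(51,44)/(6)$. By \cite{S86} it has the same $h^*$-polynomial as the order polytope of that shape, which has nonreal zeros \cite[Theorem 1.1]{Ale}.
\end{rem}

The bound on the width cannot be removed either.

\begin{prop}\label{prop:long}
There are arbitrarily large $n$ and sets $I$ for which $E^*(B_{I,n},z)$ has a nonreal zero.
\end{prop}

\subsection{Symmetry}

The polynomial $E^*(\hat B_{k,n},z)$ is palindromic of degree $n-k$. The proof in \cite{AJR} is geometric, and its authors ask for an involution on $\hat A_{k,n}$ which explains the symmetry. See \cite{vB} for a treatment of the symmetry through triangulations and gentle algebras.

For a letter $i$ of $\pi$, let $\lambda_i=1$ if its counterclockwise neighbor is larger than $i$, and $\lambda_i=0$ otherwise. Define $\mu_i$ in the same way with the clockwise neighbor. For $1\le j\le n-k$, the \emph{$j$th type} of $\pi\in\hat A_{k,n}$ is the pair $(\lambda_j,\mu_{j+k-1})$.

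\begin{thm}\label{thm:hop}
For $1\le k\le n$ there are commuting involutions $\phi_1,\dots,\phi_{n-k}$ of $\hat A_{k,n}$ such that $\phi_j$ exchanges the two entries of the $j$th type and preserves the other types. Their product $\phi$ satisfies
\[
\des(\pi)+\des(\phi(\pi))=n-k.
\]
Moreover
\[
E^*(\hat B_{k,n},z)=\sum_{m\ge0}\gamma_m\,z^m(1+z)^{n-k-2m},
\]
where $\gamma_m$ counts the $\pi\in\hat A_{k,n}$ with $m$ descents and no type equal to $(1,0)$.
\end{thm}

For $k=1$ the types $(1,0)$ are the double descents, and this is the classical expansion of the Eulerian polynomials obtained by valley hopping \cite{FS}.

\section{Decay of correlations}\label{sec:mixing}

In this section we show that the effect of adding one coordinate depends only weakly on the distant coordinates. Until the end of Section~\ref{sec:zeros}, $k$ is fixed and $I$ has width at most $k$. The constants $c,C>0$ and $\rho\in(0,1)$ depend only on $k$ and on any indicated parameter. All estimates are uniform in $I$.

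For $1\le j\le n$, let $\ell(j)$ be the least $a$ such that $a<j\le b$ for some $(a,b)\in I\cup\{(j-1,j)\}$. The function $\ell$ is weakly increasing, and the \emph{window} $W_j=\{\ell(j)+1,\dots,j\}$ has at most $k$ elements. Write $x(W)=\sum_{i\in W}x_i$. For an interval of integers $J=(a,b]\subset(0,n]$, set
\[
B_J=\{x\in\R_{\ge0}^J\mid x(W_j\cap J)\le1\text{ for }j\in J\},\qquad V_J=\vol(B_J),
\]
and $J'=J\setminus\{b\}$. Each $B_J$ is again a consecutive coordinate polytope of width at most $k$, and $B_{(0,n]}=B_{I,n}$. Halving the $k$ coordinates on each side of $b$ shows that
\begin{equation}\label{eq:super}
V_{(a,d]}\ge4^{-k}\,V_{(a,b]}V_{(b,d]}\qquad(a\le b\le d).
\end{equation}

We treat together the two polynomials
\[
F_J^+(t)=E(B_J,t),\qquad F_J^-(t)=(-1)^{|J|}E(B_J,-t),
\]
and write $F_J$ for either one. By Ehrhart reciprocity \cite{BR}, $F_J^-(t)$ counts interior lattice points when $t$ is a positive integer. After a translation, in both cases $F_J(t)$ counts the solutions of
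\begin{equation}\label{eq:system}
x\in\Z_{\ge0}^J,\qquad x(W_j\cap J)\le t-c_j\quad(j\in J),
\end{equation}
where $c_j=0$ for $F^+$ and $c_j=|W_j\cap J|+1\le k+1$ for $F^-$. Set $R_J=F_J/F_{J'}$.

\begin{lem}\label{lem:mixing}
If $J\subset K$ are nonempty intervals with the same right endpoint and $t\ge2k+2$ is an integer, then
\[
|\log R_J(t)-\log R_K(t)|\le C\rho^{|J|}.
\]
\end{lem}

\begin{proof}
Let $q=\lfloor t/4k\rfloor$ and $Q=\{0,\dots,q\}^k$, so that $kq\le(t-c_j)/2$ for all $j$. Take a solution of \eqref{eq:system} and a block of $k$ consecutive coordinates. Overwrite this block by some $v\in Q$, and replace each of the $k$ coordinates on either side of it by the integer part of its half. A window cannot stick out of the block on both sides, so the result is a solution. For fixed $v$ this map is at most $4^k(t+1)^k$-to-one.

Now reveal a uniform solution from left to right, $2k$ coordinates at a time. Given any past, the law of the last $k$ of these $2k$ coordinates dominates $(16k)^{-k}$ times the uniform law on $Q$, because $q+1\ge(t+1)/4k$. Couple uniform solutions on $J'$ and on $K'$ accordingly, starting at the left end of $J$. Once they agree on $k$ consecutive coordinates, their futures have the same law and can be taken equal. Hence their last $k$ coordinates agree with probability at least $1-C\rho^{|J|}$.

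Finally $R_J(t)$ is the expected number of ways to extend a uniform solution on $J'$ by one coordinate. This number is at most $t+1$ and depends only on the last $k$ coordinates. It is at least $t/4$ when they are all at most $q$, which by the same overwriting argument has probability at least $c$. Thus $R_J(t)$ and $R_K(t)$ lie in $[ct,t+1]$ and differ by at most $Ct\rho^{|J|}$.
\end{proof}

Letting $t\to\infty$ gives the same estimate for the ratios $V_J/V_{J'}$.

\section{The Ehrhart polynomial at complex arguments}\label{sec:complex}

In this section we approximate the Ehrhart polynomial by a zero-free function close to a multiple of $t^n$. We start with an upper bound. Its proof uses an inequality of Lasota--Yorke type \cite{LY}.

\begin{lem}\label{lem:upper}
For every $\delta>0$ and all complex $t$ with $|t|\ge\delta n$,
\[
|E(B_{I,n},t)|\le C_\delta\vol(B_{I,n})\,|t|^n.
\]
\end{lem}

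\begin{proof}
\emph{Transfer operators.} Put $W_{n+1}=\{n+1\}$. Let $H_j\subset\C^{W_j}$ be the hyperplane where the coordinates sum to $1$, and let $\Delta_j$ be its standard simplex. We choose $x_1,x_2,\dots$ in turn. Before $x_j$ is chosen, the state is the point $\xi\in\Delta_j$ with $\xi_i=x_i$ for $i<j$. Thus $\xi_j$ is the room left for $x_j$.

Choosing $x_j=u\xi_j$ leads to the state $S_j(u)\xi$, where the stochastic matrix $S_j(u)$ acts on the basis vectors by
\[
e_i\mapsto
\begin{cases}
e_{j+1}&\text{if }i\notin W_{j+1},\\
e_i&\text{if }i\in W_{j+1}\text{ and }i<j,\\
ue_j+(1-u)e_{j+1}&\text{if }i=j\in W_{j+1}.
\end{cases}
\]
Let $\partial$ be the derivative along $e_j-e_{j+1}$ if $j\in W_{j+1}$, and $\partial=0$ otherwise. For a polynomial $f$ on $H_{j+1}$, define polynomials on $H_j$ by
\begin{align*}
\calT_jf(\xi)&=\xi_j\int_0^1f(S_j(u)\xi)\,du,\\
\mathcal R_jf&=\frac\varepsilon2\bigl(f\circ S_j(0)+f\circ S_j(1)\bigr)
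+\sum_{r\ge2}\frac{b_r\varepsilon^r}{r!}\Bigl[(\partial^{r-1}f)\circ S_j(u)\Bigr]_{u=0}^{u=1},
\end{align*}
where $\varepsilon=1/t$ and the $b_r$ are the Bernoulli numbers. The Euler--Maclaurin formula gives
\begin{equation}\label{eq:EM}
t^{-n}E(B_{I,n},t)=(\calT_1+\mathcal R_1)\cdots(\calT_n+\mathcal R_n)\,1
\end{equation}
for positive integers $t$, hence for all $t\neq0$. All the polynomials that occur have degree at most $n$.

Set $L=4/\delta$. For $f$ on $H_j$, let $|f|=\sup_{\Delta_j}|f|$ and
\[
\|f\|=\max_{r\ge0}\frac{L^r}{r!}\sup_{\Delta_j}|D^rf|,
\]
where $D^rf$ is normed as a multilinear form on the vectors of sum zero, with the $\ell^1$ norm. Composition with a stochastic matrix does not increase $\|f\|$, and $\|\partial f\|\le(2n/L)\|f\|$ in degree at most $n$. Since $2n|\varepsilon|/L\le1/2$ and $|b_r|\le r!$, we obtain
\begin{equation}\label{eq:pert}
\|\mathcal R_jf\|\le3|\varepsilon|\,\|f\|.
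\end{equation}

\emph{The unperturbed product.} Put $M_{a,b}=\calT_{a+1}\cdots\calT_b$. Then $M_{a,b}f(\xi)$ is an integral of values of $f$ over a subset of $B_{(a,b]}$, so $|M_{a,b}f|\le V_{(a,b]}|f|$. We claim that
\begin{equation}\label{eq:M}
\|M_{a,b}f\|\le C_\delta V_{(a,b]}\|f\|.
\end{equation}

A block of $k$ steps has the form
\[
M_{a,a+k}f(\xi)=\int_{[0,1]^k}p_u(\xi)f(S_u\xi)\,du.
\]
Here $p_u$ is a product of $k$ linear forms with coefficients in $[0,1]$, and $S_u$ is stochastic. During these $k$ steps the mass of every initial coordinate enters the room, and each step leaves a fraction at least $1-u_i$ of the room in the room. So all the entries in the last row of $S_u$ are at least $\prod_i(1-u_i)$. Consequently $S_u$ has norm at most $\vartheta(u)=1-\prod_i(1-u_i)$ on vectors of sum zero. For $r\ge k$, the Leibniz rule gives
\[
\frac{L^r}{r!}\sup|D^rM_{a,a+k}f|\le(1+L)^k\|f\|\int_{[0,1]^k}\vartheta(u)^{r-k}\,du.
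\]
Given $\eta>0$, this is at most $\eta\|f\|$ for all $r$ larger than some $r_0$. The terms with $r\le r_0$ are bounded by a constant times $\|f\|_{C^{r_0}}$. The interpolation inequality on a simplex, $\|f\|_{C^{r_0}}\le\eta'\|f\|_{C^{r_0+1}}+C_{\eta',r_0}|f|$ for any $\eta'>0$, now yields
\[
\|M_{a,a+k}f\|\le\eta\|f\|+C_{\delta,\eta}|f|.
\]
By \eqref{eq:super}, $V_{(a,b]}\ge c_1V_{(a+k,b]}$ with $c_1=4^{-k}/k!$. Taking $\eta=c_1/2$, we get for $b\ge a+k$
\[
\frac{\|M_{a,b}f\|}{V_{(a,b]}}\le\frac12\,\frac{\|M_{a+k,b}f\|}{V_{(a+k,b]}}+C_\delta|f|.
\]
Since $\|\calT_jf\|\le(1+L)\|f\|$, claim \eqref{eq:M} follows by induction.

\emph{Conclusion.} Expand the product \eqref{eq:EM}. By \eqref{eq:pert}, \eqref{eq:M} and \eqref{eq:super}, a term with $p$ factors $\mathcal R_j$ is at most $C_\delta(C_\delta|\varepsilon|)^pV_{(0,n]}$. The sum is at most $C_\delta(1+C_\delta/|t|)^nV_{(0,n]}$, and $|t|\ge\delta n$.
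\end{proof}

Set $e_J(t)=E(B_J,t)/(V_Jt^{|J|})$. This is a polynomial in $1/t$ with constant term $1$.

\begin{lem}\label{lem:zerofree}
Fix $\delta>0$ and let $m=|J|\to\infty$. Then $e_J$ and $e_{J'}$ eventually have no zero in $|t|\ge\delta m$. Uniformly in this region, $\log e_J$ is bounded and $\log e_J-\log e_{J'}\to0$.
\end{lem}

\begin{proof}
Take any sequence of polytopes and intervals with $m\to\infty$. By Lemma~\ref{lem:upper} and Montel's theorem, along a subsequence $e_J(m\tau)$ and $e_{J'}(m\tau)$ converge locally uniformly to entire functions of $1/\tau$ with constant term $1$. It suffices to show that both limits equal $e^{\alpha/\tau}$ for the same $\alpha$.

If $|K|=p$, then $E(B_K,t)$ is a nonnegative combination of the $\binom{t+p-j}{p}$ with $0\le j\le p$. Thus $e_K(t)$ is an average of the products $\prod_{i=1}^p(1+(i-j)/t)$. For $t\ge 10p^2$ this gives
\[
\log e_K(t)=\beta/t+O(p^4/t^2),\qquad|\beta|\le p^2.
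\]
Write $J=(a,b]$ and take $p=\lceil\log^2m\rceil$. By Lemma~\ref{lem:mixing} and its analogue for volumes, truncating $(a,j]$ to its last $p$ elements changes $\log(e_{(a,j]}/e_{(a,j-1]})$ by $O(\rho^p)$. So there are numbers $\beta_j=O(p^2)$ such that, for all integers $t\ge m$,
\[
\log e_{(a,j]}(t)-\log e_{(a,j-1]}(t)=\beta_j/t+O(p^4/m^2+\rho^p).
\]
Hence $\log e_J(t)$ and $\log e_{J'}(t)$ both equal $t^{-1}\sum_j\beta_j+o(1)$. Take $t=\lceil m\tau\rceil$ with $\tau$ real and large, so that the two limits are nonzero. Then $m^{-1}\sum_j\beta_j$ converges to some $\alpha$, and both limits equal $e^{\alpha/\tau}$ for large real $\tau$. The identity theorem concludes.
\end{proof}

From now on $F=F_{(0,n]}$. For $1\le m\le n$, define the rational function
\[
\widetilde F_m=F_{(0,m]}\prod_{j=m+1}^nR_{(j-m,j]}.
\]
Note that $\widetilde F_n=F$.

\begin{prop}\label{prop:approx}
For all integers $t\ge2k+2$,
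\begin{equation}\label{eq:approx1}
|\log F(t)-\log\widetilde F_m(t)|\le Cn\rho^m.
\end{equation}
For fixed $\delta>0$ and $m$ large, on $|t|\ge\delta m$ we have
\begin{equation}\label{eq:approx2}
\widetilde F_m(t)=A\,t^ne^{nh(t)},
\end{equation}
where $A>0$ and $h$ is holomorphic and real on the real axis. Moreover $\sup|h|\to0$ as $m\to\infty$, uniformly in $n\ge m$.
\end{prop}

\begin{proof}
Since $F=F_{(0,m]}\prod_{j>m}R_{(0,j]}$, the first claim follows from Lemma~\ref{lem:mixing}. For the second, apply Lemma~\ref{lem:zerofree} to each factor of $\widetilde F_m$, at $t$ for $F^+$ and at $-t$ for $F^-$.
\end{proof}

\section{Strict log-concavity}\label{sec:lc}

In this section we study the small dilations, which Proposition~\ref{prop:approx} does not reach. For an integer $t\ge0$, let $f_t$ be the number of solutions of \eqref{eq:system} on $(0,n]$. Thus $f_t=F(t)$, except that $f_0=0$ for $F^-$. The sequence $(f_t)$ is weakly increasing. When $f_{t-1}>0$, put
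\[
\kappa(t)=2\log f_t-\log f_{t-1}-\log f_{t+1}.
\]

We use the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL}. If $g_1,g_2,g:\Z^d\to\R_{\ge0}$ are finitely supported and
\[
g_1(y')\,g_2(y'')\le g\Bigl(\Bigl\lfloor\frac{y'+y''}2\Bigr\rfloor\Bigr)\,g\Bigl(\Bigl\lceil\frac{y'+y''}2\Bigr\rceil\Bigr)
\]
for all $y',y''$, with coordinatewise rounding, then $\sum g_1\sum g_2\le(\sum g)^2$.

\begin{lem}\label{lem:KL}
If $n\ge k+2$ and $f_{t-1}>0$, then $\kappa(t)\ge cn(t+2)^{-2k-2}$.
\end{lem}

\begin{proof}
In the coordinates $y_j=x_1+\dots+x_j$, with $y_0=0$, the system \eqref{eq:system} reads
\[
y_{j-1}\le y_j\le y_{\ell(j)}+t-c_j.
\]
Let $S$ be the set of multiples of $k+1$ in $\{1,\dots,n-1\}$. No inequality involves two elements of $S$. Given the remaining coordinates $y$, each $y_j$ with $j\in S$ ranges over an interval $[p_j,q_j]$ with $N_j=q_j-p_j+1$ elements. Here $p_j$ is a maximum and $q_j$ a minimum of terms of the form $y_i$ plus an integral affine function of $t$. Let $w_t(y)=\prod_{j\in S}N_j$ if $y$ extends to a solution, and $w_t(y)=0$ otherwise. Then $f_t=\sum_yw_t(y)$.

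Suppose that $w_{t-1}(y')w_{t+1}(y'')>0$, and mark the corresponding quantities by primes. Both roundings of $(y'+y'')/2$ satisfy, at dilation $t$, the inequalities not involving $S$. Put $\bar p=(p_j'+p_j'')/2$ and $\bar q=(q_j'+q_j'')/2$. The intervals at the two roundings contain $[\lfloor\bar p\rfloor,\lfloor\bar q\rfloor]$ and $[\lceil\bar p\rceil,\lceil\bar q\rceil]$. The sizes of these two intervals add up to $N_j'+N_j''$ and differ by at most $1$. So their product is at least $N_j'N_j''$, and at least $N_j'N_j''+1$ if $N_j''\ge N_j'+2$.

Let $d_j$ be the largest $c_i$ such that $W_i$ contains $j$ or $j+1$. As $y_j$ varies, $x_j$ and $x_{j+1}$ each take $N_j$ values, so $N_j'\le t-d_j$. Let $\mathcal E_j$ be the event that $N_j''=t+2-d_j$. The Klartag--Lehec inequality applies with $g_1=w_{t-1}$, $g=w_t$ and
\[
g_2=w_{t+1}\prod_{j\in S}\bigl(1+(t+2)^{-2}\bigr)^{\mathbf 1_{\mathcal E_j}}.
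\]
Together with Jensen's inequality, it gives
\[
\kappa(t)\ge\log\bigl(1+(t+2)^{-2}\bigr)\sum_{j\in S}\mathbb P(\mathcal E_j),
\]
where $\mathbb P$ refers to a uniform solution at dilation $t+1$. Overwrite $x_{j-k+1},\dots,x_{j+k}$ by zeros, except that $x_j=t+1-d_j$. This produces a solution in $\mathcal E_j$ and is at most $(t+2)^{2k}$-to-one. Hence $\mathbb P(\mathcal E_j)\ge(t+2)^{-2k}$.
\end{proof}

\begin{lem}\label{lem:second}
Let $n\to\infty$ and put $n_1=n^{1/(2k+3)}$. Then $\kappa(t)\to\infty$ uniformly for $t\le n_1$. Uniformly for $n_1\le t\le n$,
\[
\log(f_{t+1}/f_t)=(1+o(1))\,n/t,\qquad\kappa(t)=(1+o(1))\,n/t^2.
\]
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:KL}. For the second, use Proposition~\ref{prop:approx} with $m=t$ and $\delta=1/4$. Cauchy's estimates give $h'=o(1/t)$ and $h''=o(1/t^2)$ on $[t-1,t+1]$, and $n\rho^t=o(n/t^2)$.
\end{proof}

\section{Location of the zeros}\label{sec:zeros}

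In this section we prove Theorem~\ref{thm:real}. We first record a saddle point estimate.

\begin{lem}\label{lem:saddle}
Let $n,T\to\infty$ and $t_1=T/20+O(1)$. Let $h$ be holomorphic on $|t|\ge T/40$ and real on the real axis, with $\sup|h|\to0$. On
\[
\Sigma=\{w\mid0<|w|<2n/T,\ |\arg w|<3\pi/4\},
\]
the equation $n/t+nh'(t)=w$ has a solution $t_*(w)=(1+o(1))n/w$, and $\arg t_*=-(1+o(1))\arg w$.

Let $\Gamma_w$ run from $t_1$ along the circle $|t|=t_1$ to the ray through $t_*$, and then along this ray to infinity. Then
\[
K(w):=\int_{\Gamma_w}t^ne^{nh(t)-wt}\,dt=n!\,w^{-n-1}e^{n\psi(w)},
\]
where $\psi$ is holomorphic, real on the real axis, and tends to $0$ uniformly on $\Sigma$. Multiplying the integrand by a function which is bounded on the arc and is $1+o(1)$ on the ray multiplies the integral by $1+o(1)$.
\end{lem}

\begin{proof}
By Cauchy's estimate, $th'(t)\to0$ uniformly on $|t|\ge T/30$. By Rouch\'e's theorem, $t_*=(1+\chi(w))n/w$, where $\chi$ is holomorphic and tends to $0$ on a slightly larger sector. Since $\chi$ is real on the real axis, $\operatorname{Im}\chi=o(|\arg w|)$.

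On the ray $t=ut_*$, the integrand divided by its value at $t_*$ equals
\[
\exp n\bigl(\log u-u+1+r(u)\bigr),\qquad r(u)=h(ut_*)-h(t_*)-(u-1)t_*h'(t_*).
\]
We have $r(u)=o((u-1)^2)$ near $u=1$ and $r(u)=o(1+u)$ on the whole ray. By Laplace's method the ray contributes
\[
(1+o(1))\sqrt{2\pi/n}\;t_*^{n+1}e^{nh(t_*)-wt_*},
\]
and the integral of the modulus has the same order. On the arc $|wt|\le n/9$. Since $e^{1/9}/9<e^{-1}$, its contribution is exponentially smaller. Stirling's formula completes the proof.
\end{proof}

Apply Cauchy's estimates to $\psi$, and use that it is real on the real axis. For $w=\sigma+iy$ with $0<|w|\le n/T$ and $|\arg w|\le2\pi/3$, we get
\begin{equation}\label{eq:slope}
\frac{\partial}{\partial y}\log|K(w)|=-\operatorname{Im}\frac{K'}{K}(w)=-(1+o(1))\frac{ny}{\sigma^2+y^2},
\end{equation}
and $(\log K)''(w)=O(n/|w|^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
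The real zeros of $E^*(B_{I,n},z)$ are negative, since its coefficients are nonnegative and its constant term is $1$. Suppose that along a sequence with $n\to\infty$ it has a zero which is nonreal or multiple.

Let $G(z)=\sum_{t\ge0}f_tz^t$, extended as a rational function. Then $(1-z)^{n+1}G(z)$ equals $E^*(B_{I,n},z)$ for $F^+$ and $z^{n+1}E^*(B_{I,n},1/z)$ for $F^-$. Choosing the sign, and conjugating if necessary, we may assume that $G$ has a nonreal or multiple zero $e^{-s_n}$ with
\[
s_n=\sigma_n+i\varphi_n\ne0,\qquad\sigma_n\ge0,\qquad0\le\varphi_n\le\pi.
\]
We pass to subsequences freely. In each of the two cases below, a rescaling of $G$ converges to a function with only simple real zeros. Hurwitz's theorem then gives exactly one zero of $G$, counted with multiplicity, in a neighborhood of $e^{-s_n}$ which is stable under conjugation. That zero is real and simple, which is a contradiction.

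\emph{Case 1: $\sigma_n/\sqrt n$ is bounded below by a positive constant.}
Let $t_n$ maximize $f_te^{-\sigma_nt}$. By Lemmas~\ref{lem:KL} and~\ref{lem:second}, $t_n=O(\sqrt n)$, so we may assume that $t_n/\sqrt n\to\theta\ge0$. Put $a_j=e^{-\sigma_nj}f_{t_n+j}/f_{t_n}$, with $f_t=0$ for $t<0$. Then $\sum_ja_j\zeta^j$ is a nonzero multiple of $\zeta^{-t_n}G(e^{-\sigma_n}\zeta)$.

The sequence $(a_j)$ is log-concave with maximum $a_0=1$. Moreover $\kappa(t)$ is bounded below by a positive constant on any range $t=O(\sqrt n)$. So the series $\sum a_j\zeta^j$ are uniformly bounded on compact subsets of $\C\setminus\{0\}$, and converge there along a subsequence.

If $\theta=0$, then $\kappa(t_n+j)\to\infty$ for each $j$ where it is defined, and the limit is $1+b\zeta$ or $1+b/\zeta$ with $b\ge0$. If $\theta>0$, then $\kappa(t_n+j)\to\theta^{-2}$, and the limit is $\sum_{j\in\Z}q^{j^2}(b\zeta)^j$ with $q=e^{-1/(2\theta^2)}$ and $b>0$. By Jacobi's triple product identity, its zeros are simple and negative. This settles Case 1.

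\emph{Case 2: $\sigma_n=o(\sqrt n)$.}
Put $T=n/(\sigma_n+20)$, and let $t_1\in\frac12+\Z$ be nearest to $T/20$. If $\sigma_n$ is bounded, take $m=n$. If $\sigma_n\to\infty$, take $m=\lceil T\rceil$. In both situations the function $h$ of \eqref{eq:approx2} satisfies the hypotheses of Lemma~\ref{lem:saddle}.

We claim that for $s=s_n$, and uniformly for $|s-\sigma_n-i\pi|\le1/2$,
\begin{equation}\label{eq:three}
\frac{G(e^{-s})}{A\,K(s)}=1+o(1)+(1+o(1))\frac{K(s-2\pi i)}{K(s)}.
\end{equation}
For $\operatorname{Re}s>0$ and $g(t)=\widetilde F_m(t)e^{-st}$, the residue theorem gives
\begin{equation}\label{eq:plana}
\sum_{t>t_1}g(t)=\int_{\Gamma_s}g(t)\,dt
+\int_{\Gamma_{s+2\pi i}}\frac{g(t)e^{-2\pi it}}{1-e^{-2\pi it}}\,dt
+\int_{\Gamma_{s-2\pi i}}\frac{g(t)e^{2\pi it}}{1-e^{2\pi it}}\,dt.
\end{equation}
If $m=n$, the left side is $G(e^{-s})$ minus a finite sum, and \eqref{eq:plana} extends by analytic continuation to all the values of $s$ considered.

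The denominators are bounded away from $0$ on the arcs, because $t_1$ is a half-integer. They are $1+o(1)$ on the rays, where $|\operatorname{Im}t|\ge cn/(\sigma_n+1)^2\to\infty$. By Lemma~\ref{lem:saddle}, the right side of \eqref{eq:plana} is
\[
A\bigl(K(s)+(1+o(1))K(s+2\pi i)+(1+o(1))K(s-2\pi i)\bigr).
\]
By \eqref{eq:slope}, $|K(s+2\pi i)/K(s)|\le\exp(-cn/(\sigma_n+1)^2)\to0$.

Two errors remain. First, the terms of $G$ with $t<t_1$ contribute at most $A(T/20)^ne^{o(n)}$, because $(f_t)$ is weakly increasing. This is negligible, since $|K(s)|\ge(T/e)^ne^{-o(n)}$. Second, when $\sigma_n\to\infty$ we have replaced $F$ by $\widetilde F_m$. Put $\sigma=\operatorname{Re}s$. By \eqref{eq:approx1}, and by \eqref{eq:plana} at the real point $\sigma$, this costs at most $Cn\rho^mA\,K(\sigma)$. By \eqref{eq:slope}, $K(\sigma)\le e^{Cn/\sigma_n^2}|K(s)|$. Finally $n\rho^me^{Cn/\sigma_n^2}\to0$, since $m\sim n/\sigma_n$ and $m\ge\sqrt n$. This proves \eqref{eq:three}.

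Set $\nu_n=(\sigma_n^2+\pi^2)/n$, which tends to $0$. Since $|K(\bar w)|=|K(w)|$, equation \eqref{eq:slope} gives
\[
\log\left|\frac{K(s_n-2\pi i)}{K(s_n)}\right|
=-(1+o(1))\int_{\varphi_n}^{2\pi-\varphi_n}\frac{ny\,dy}{\sigma_n^2+y^2}
\le-c\,\frac{\pi-\varphi_n}{\nu_n}.
\]
As $G(e^{-s_n})=0$, the left side tends to $0$ by \eqref{eq:three}. Hence $\pi-\varphi_n=o(\nu_n)$.

Now write $s=\sigma_n+i\pi+\nu_n\zeta$, so that conjugating $\zeta$ conjugates $e^{-s}$. At $\zeta=0$ the ratio $K(s-2\pi i)/K(s)$ has modulus $1$. By \eqref{eq:slope}, its logarithmic derivative in $\zeta$ at that point tends to $-2\pi i$. The second derivative of its logarithm is $O(\nu_n)$ on compact sets. Along a subsequence, the right side of \eqref{eq:three} therefore converges locally uniformly to
\[
1+\omega e^{-2\pi i\zeta},\qquad|\omega|=1.
\]
The zeros of this function are real and simple, and $s_n$ corresponds to values of $\zeta$ tending to $0$. This settles Case 2.
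\end{proof}

\section{Long windows}\label{sec:long}

In this section we prove Proposition~\ref{prop:long}. The idea of passing to a Bessel function limit goes back to Br\"and\'en \cite{Bra}.

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Split the coordinates into five consecutive groups of sizes $5$, $b$, $N$, $M=\lfloor\lambda N^2\rfloor$ and $N$, where $\lambda>0$. Constrain the sum over any two adjacent groups. Let $u$ and $v$ be the sums over the third and fourth groups. Then
\[
E(B_{I,n},t)=\sum_{u+v\le t}f(u,t-u)\binom{u+N-1}u\binom{v+M-1}v\binom{t-v+N}N,
\]
where $f(u,v)$ counts the $(y',y)\in\Z_{\ge0}^5\times\Z_{\ge0}^b$ whose coordinate sums satisfy $|y|\le v$ and $|y|+|y'|\le u+v$. This is a polynomial of degree $d=b+5$, with top-degree part
\[
f_d(u,v)=\frac1{d!}\sum_{i=0}^5\binom diu^iv^{d-i}.
\]

Put $z=\zeta/N^2$ and let $N\to\infty$. Only the terms with $t=u+v$ survive, and $E^*(B_{I,n},\zeta/N^2)$ converges locally uniformly to
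\[
\Phi_\lambda(\zeta)=e^{-\lambda\zeta}\sum_{u,v\ge0}f(u,v)\frac{\zeta^u}{u!^2}\frac{(\lambda\zeta)^v}{v!}
=\sum_{u\ge0}g(u,\lambda\zeta)\frac{\zeta^u}{u!^2},
\]
where $g$ is a polynomial with the same top-degree part as $f$.

Let $I_0$ be the modified Bessel function. As $\zeta\to\infty$ in $|\arg\zeta|\le\pi-\eta$, for any $\eta>0$, its standard asymptotics give $\sum_uu^p\zeta^u/u!^2\sim\zeta^{p/2}I_0(2\sqrt\zeta)$. Hence, as $\lambda\to0$,
\[
\frac{\lambda^d\,\Phi_\lambda(\omega^2/\lambda^2)}{I_0(2\omega/\lambda)}\longrightarrow f_d(\omega,\omega^2)=\frac{\omega^{2d}}{d!}\sum_{i=0}^5\binom di\omega^{-i},
\]
locally uniformly on $\operatorname{Re}\omega>0$. With $\omega=b/\xi$, the last sum tends to $\sum_{i=0}^5\xi^i/i!$ as $b\to\infty$. This polynomial has two nonreal zeros in the open right half-plane, approximately $0.24\pm3.13i$. Apply Hurwitz's theorem three times, taking first $b$ large, then $\lambda$ small, then $N$ large. We obtain a nonreal zero of $E^*(B_{I,n},z)$ for all large $N$.
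\end{proof}

\section{A group action on circular extensions}\label{sec:hop}

In this section we prove Theorem~\ref{thm:hop} by adapting the Fran\c con--Viennot encoding of permutations \cite{FV} to circular extensions.

\begin{proof}[Proof of Theorem~\ref{thm:hop}]
We build $\pi$ by inserting the letters $1,\dots,n$ in turn on a circle containing $0$. A gap between two neighboring letters is \emph{open} if a later letter will be placed in it. Initially there is one open gap. The letter $i$ replaces an open gap by two gaps. The counterclockwise one is open if and only if $\lambda_i=1$, and the clockwise one if and only if $\mu_i=1$.

We have $\pi\in\hat A_{k,n}$ exactly when each $i$ is inserted in the clockwise arc from $i-1$ to $\max(i-k,0)$. If these two letters coincide, the arc is the whole circle. Let $M_i$ be the number of open gaps in this arc just before $i$ is inserted, and let $c_i$ be the number of them which precede the gap receiving $i$.

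After the insertion, the arc from $i-1$ to $i$ contains $c_i+\lambda_i$ open gaps. It receives no letter until it becomes part of the arc allowed for $i+k$. Therefore $M_1=1$ and, for $1\le i\le n$,
\begin{equation}\label{eq:rec}
M_{i+1}=(M_i-1-c_i)+\mu_i+\mathbf 1_{i\ge k}\,(c_{i-k+1}+\lambda_{i-k+1}).
\end{equation}
No gap is open at the end, which means that
\begin{equation}\label{eq:end}
M_{n+1}=0,\qquad c_j=\lambda_j=0\quad\text{for }j>n-k+1.
\end{equation}
Conversely, take any sequence $(c_i,\lambda_i,\mu_i)_{1\le i\le n}$ with $\lambda_i,\mu_i\in\{0,1\}$ and $0\le c_i<M_i$ which satisfies \eqref{eq:end}. It prescribes a sequence of insertions in which every gap declared open is eventually used. So these sequences are in bijection with $\hat A_{k,n}$.

Some entries are forced. For $i<k$, induction gives $M_i=1$, $c_i=0$ and $\mu_i=1$. All the summands in \eqref{eq:rec} are nonnegative, so $M_{n+1}=0$ forces $\mu_n=\lambda_{n-k+1}=0$. The remaining entries $\lambda_i,\mu_i$ are exactly those of the $n-k$ types $(\lambda_j,\mu_{j+k-1})$. They enter \eqref{eq:rec} only through the sums $\lambda_j+\mu_{j+k-1}$. We may therefore define $\phi_j$ by exchanging $\lambda_j$ and $\mu_{j+k-1}$ and keeping all the other entries. These are commuting involutions.

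The insertion of $i$ changes the total number of open gaps by $\lambda_i+\mu_i-1$, and this number goes from $1$ to $0$. Removing the forced entries, we get
\[
\sum_{j=1}^{n-k}(\lambda_j+\mu_{j+k-1})=n-k.
\]
Since $\des(\pi)=\sum_{j=1}^{n-k}\lambda_j$, it follows that $\des(\pi)+\des(\phi(\pi))=n-k$.

It also follows that the types $(1,1)$ and $(0,0)$ occur the same number $m$ of times. The orbit of $\pi$ then has descent polynomial $z^m(1+z)^{n-k-2m}$. It contains exactly one element with no type $(1,0)$, and this element has $m$ descents. Summing over the orbits and using \eqref{eq:AJR} completes the proof.
\end{proof}

\begin{ex}
For $k=2$ and $n=4$, the involution $\phi$ exchanges $01234$ with $03142$ and $01423$ with $03412$, and it fixes $04123$. The first four words form one orbit, and $E^*(\hat B_{2,4},z)=(1+z)^2+z$.
\end{ex}

\end{document}
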